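\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Chordal Loewner chains in every dimension]{The ranges of chordal Loewner chains\\ in every dimension}
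\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk determined which growing families of simply connected plane domains are ranges of chordal Loewner chains. We solve this problem for all domains covered by the unit ball of $\C^n$, with no restriction on dimension or topology. A continuous increasing family is such a range exactly when some geodesic ray of the initial domain loses only a finite length in the metric of each later domain. For every order of regularity we also decide when the given time parameter can be kept. In order one the chordal normalization puts no extra condition on the parameter, while in every higher order it does. Finally, we show that the characterization fails for every bounded symmetric domain other than the ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Radial and chordal evolutions}
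The method of Loewner \cite{Loewner}, as developed by Kufarev and Pommerenke (see \cite[Chapter~6]{Pom}), describes a growing family of domains by a differential equation for their uniformizing maps. These maps have to be normalized. Normalization at an interior point gives the \emph{radial} equation. Normalization at a boundary point gives the \emph{chordal} one, now best known through the work of Schramm \cite{Schramm}. Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCM1,BCM2} placed both in a single theory of evolution families. The corresponding Loewner chains were constructed in \cite{CDG0} for the disk and in \cite{ABHK} for complete hyperbolic manifolds.

The radial theory has long been available in several variables, see \cite{GHK}. Fiacchi \cite{Fiacchi} and Yanagihara \cite{Yan} extended it to universal covering maps. On the chordal side, Schlei{\ss}inger \cite{Sch} studied generators and the hydrodynamic normalization in the ball. As far as we know, however, the families of domains swept out by chordal evolutions have been characterized only in the simply connected planar case \cite{CDG}.

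\subsection{Loewner chains in the unit ball}
Let $\B$ be the unit ball of $\C^n$, $n\ge1$, let $\D$ be the unit disk, and let $N$ be a complex manifold of dimension $n$. We write $\kappa$ and $k$ for the Kobayashi metric and distance of a ball, normalized by $\kappa(0;v)=2|v|$. For $\sigma\in\partial\B$ the curve $\sigma_r:=\tanh(r/2)\sigma$, $r\ge0$, is a geodesic ray of unit speed. Its Busemann function is
\begin{equation}\label{bus}
b_\sigma(z):=\log\frac{|1-\ip z\sigma|^2}{1-|z|^2}
=\lim_{w\to\sigma}\big(k(z,w)-k(0,w)\big).
\end{equation}
It is $1$-Lipschitz with respect to $k$, and
\begin{equation}\label{cocycle}
b_\sigma(\sigma_r)=-r,\qquad
b_{m(\sigma)}\circ m=b_\sigma+b_{m(\sigma)}(m(0)),\quad m\in\Aut(\B).
\end{equation}
For $d\in[1,+\infty]$, let $AC^d$ be the class of locally absolutely continuous maps on $[0,+\infty)$ with derivative in $L^d_{\rm loc}$.

\begin{definition}
Holomorphic self-maps $(\varphi_{s,t})_{0\le s\le t}$ of $\B$ form an \emph{evolution family of order $d$} if
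\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id$;
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$;
\item[EF3.] to each compact $K\subset\B$ and each $T>0$ there corresponds a non-negative $c\in L^d[0,T]$ with $|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^tc$ for $z\in K$ and $s\le u\le t\le T$.
\end{itemize}
The family is \emph{chordal} if it has a common Denjoy--Wolff point $\tau\in\partial\B$, in the sense that $b_\tau\circ\varphi_{s,t}\le b_\tau$ for all $s\le t$.
\end{definition}

\begin{definition}
Holomorphic coverings $f_t$, $t\ge0$, from $\B$ onto domains of $N$ form a \emph{Loewner chain of order $d$} if $f_s=f_t\circ\varphi_{s,t}$ for some evolution family of order $d$. If that family is chordal, the chain is \emph{of chordal type}.
\end{definition}

For univalent $f_t$ this is the usual notion of Loewner chain, by \cite[Section~4]{ABHK}. For $n=1$ our notion of chordal type is that of \cite{CDG}, by the Julia--Wolff--Carath\'eodory theorem.

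\begin{definition}
Domains $\Omega_t\subset N$, $t\ge0$, each holomorphically covered by $\B$, form an \emph{inclusion chain} if
\begin{itemize}
\item[IC1.] $\Omega_s\subset\Omega_t$ for $s\le t$;
\item[IC2.] $\Omega_t=\bigcup_{s<t}\Omega_s$ for $t>0$;
\item[IC3.] $\Omega_t$ is a component of the interior of $\bigcap_{s>t}\Omega_s$ for $t\ge0$.
\end{itemize}
It is the \emph{range} of $(f_t)$ if $\{\Omega_t:t\ge0\}=\{f_t(\B):t\ge0\}$.
\end{definition}

For $n=1$ this allows arbitrary hyperbolic Riemann surfaces. The two earlier results closest to ours are the following.

\begin{result}[{\cite[Theorems~1.10 and~4.8]{CDG}}]\label{A}
An inclusion chain of simply connected domains in $\C$ is the range of a Loewner chain of chordal type if and only if $\Omega_0$ has a prime end at which it is conformally embedded in every $\Omega_t$.
\end{result}

Conformal embedding means that the inclusion $\Omega_0\subset\Omega_t$, read through Riemann maps, has a regular contact point at that prime end.

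\begin{result}[{\cite[Theorem~3.5]{BCDG}}]\label{Bthm}
Let $(\varphi_{s,t})$ be an evolution family in $\D$, and let $\sigma\in\partial\D$ be a regular contact point of every $\varphi_{0,t}$. Then $\varphi_{0,t}(\sigma)$ and $\log|\varphi_{0,t}'(\sigma)|$ are locally absolutely continuous in $t$.
\end{result}

\subsection{The problem and the main results}
We consider the following question.

\medskip\noindent{\bf Problem.} {\it In arbitrary dimension, which inclusion chains are ranges of Loewner chains of chordal type? When can such a chain of a given order be chosen with $f_t(\B)=\Omega_t$ for every $t$?}\medskip

We replace prime ends by geodesic rays. Let $\kappa_t$ be the Kobayashi metric of $\Omega_t$. It is the complete Hermitian metric for which the coverings $\B\to\Omega_t$ are local isometries. A \emph{geodesic ray} of $\Omega_0$ is a curve $\gamma(r)=F(\sigma_r)$, where $F:\B\to\Omega_0$ is a holomorphic covering and $\sigma\in\partial\B$.

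\begin{definition}
A geodesic ray $\gamma$ of $\Omega_0$ is \emph{admissible} if
\begin{equation}\label{adm}
\int_0^{+\infty}\Big(1-\kappa_t\big(\gamma(r);\gamma'(r)\big)\Big)\,dr<+\infty
\quad\text{for every }t\ge0.
\end{equation}
An inclusion chain with an admissible ray is \emph{chordally admissible}.
\end{definition}

The integrand is non-negative. The integral is the length lost by $\gamma$ when it is measured in $\Omega_t$ instead of $\Omega_0$.

\begin{theorem}\label{range}
For an inclusion chain $(\Omega_t)$ in any dimension, the following are equivalent:
\begin{enumerate}
\item $(\Omega_t)$ is chordally admissible;
\item $(\Omega_t)$ is the range of a Loewner chain of chordal type;
\item there are a homeomorphism $\theta$ of $[0,+\infty)$ and a Loewner chain of chordal type and order $\infty$ with $f_t(\B)=\Omega_{\theta(t)}$ for all $t$.
\end{enumerate}
\end{theorem}

Theorem~\ref{A} is the simply connected planar case, see Remark~\ref{planar}. To answer the second half of the Problem, fix $x_0\in\Omega_0$ and set
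\begin{equation}\label{clocks}
V(t):=\frac12\log\frac{\mathrm{vol}_0(x_0)}{\mathrm{vol}_t(x_0)},\qquad
\Lambda_\gamma(t):=\lim_{r\to+\infty}\big(r-k(\tilde\gamma(0),\tilde\gamma(r))\big).
\end{equation}
Here $\mathrm{vol}_t$ is the volume form of $\kappa_t$, and $\tilde\gamma$ is any lift of the ray $\gamma$ under a covering $\B\to\Omega_t$. The limit exists in $[0,+\infty]$ by monotonicity. In the setting of Theorem~\ref{A}, $e^V$ is a ratio of conformal radii. We shall see in Theorem~\ref{radial} that some Loewner chain of order $d$ satisfies $f_t(\B)=\Omega_t$ for all $t$ exactly when $V\in AC^d$.

\begin{theorem}\label{time}
Let $(\Omega_t)$ be an inclusion chain. A Loewner chain of chordal type and order $d$ with $f_t(\B)=\Omega_t$ for all $t\ge0$ exists
\begin{enumerate}
\item for $d=1$, if and only if $V\in AC^1$ and $(\Omega_t)$ is chordally admissible;
\item for $1<d\le+\infty$, if and only if $V\in AC^d$ and $\Lambda_\gamma\in AC^d$ for some admissible ray $\gamma$.
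\end{enumerate}
\end{theorem}

The condition on $\Lambda_\gamma$ cannot be dropped for any $n\ge1$ or $d>1$ (Proposition~\ref{example}). The choice of the ball as a model is sharp as well. In the next statement, inclusion chains and condition \eqref{adm} refer to domains biholomorphic to $D$ and to their Kobayashi metrics.

\begin{theorem}\label{rank}
Let $D\subset\C^n$ be a bounded symmetric domain in its Harish-Chandra realization, not biholomorphic to a ball. There is a chordally admissible inclusion chain $(\Omega_t)$ of domains biholomorphic to $D$ with the following property. If univalent maps $f_t:D\to\C^n$ have increasing images and $\{f_t(D):t\ge0\}=\{\Omega_t:t\ge0\}$, then the maps $\varphi_{s,t}=f_t^{-1}\circ f_s$ have no common boundary fixed point. Moreover, no continuous function $h:D\to\R$ that is unbounded below satisfies $h\circ\varphi_{s,t}\le h$ for all $s\le t$.
\end{theorem}

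For $n=1$, Theorems~\ref{range} and~\ref{time} could also be obtained by combining Theorem~\ref{Bthm} with \cite{Yan} and with the integral test for angular derivatives in \cite{GKMR,IU}. For $n\ge2$ other arguments are needed. The proof of Theorem~\ref{A} uses the fact that a self-map of the half-plane with angular derivative $1$ at infinity is close to the identity as soon as it moves one point little. The analogue in the ball is false, as $(z_1,z_2)\mapsto(z_1,z_2/2)$ shows. The proof of Theorem~\ref{Bthm} rests on a one-variable representation of Berkson--Porta type. Our main tool is Theorem~\ref{AC}, which proves Theorem~\ref{Bthm} in all dimensions from Julia's inequality alone.

Section~\ref{s2} treats chains with interior normalization. Section~\ref{s3} contains the boundary results, and Section~\ref{s4} the proofs of Theorems~\ref{range} and~\ref{time}. Geometric tests for admissibility are given in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} prove the two sharpness statements.

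\section{From inclusion chains to Loewner chains}\label{s2}

The results of this section extend \cite[Theorems~1.8 and~2.3]{CDG}. For coverings of plane domains compare \cite{Yan}. Fiacchi \cite{Fiacchi} treats coverings in $\C^n$ whose differential at the origin is scalar, and our proof of right continuity is close to his. We begin with a known estimate, cf.~\cite{GHK}.

\begin{lemma}\label{near}
If $\psi:\B\to\B$ is holomorphic, $\psi(0)=0$ and $\varepsilon:=\|I-d\psi(0)\|$, then $|\psi(z)-z|\le4\varepsilon|z|/(1-|z|)^2$.
\end{lemma}
\begin{proof}
Expand $z-\psi(z)=\sum_{j\ge1}P_j(z)$ in homogeneous polynomials. For a unit vector $e$, the function $1-\ip{\psi(\zeta e)}e/\zeta$ has non-negative real part in $\D$. Carath\'eodory's inequality gives $|\ip{P_j(e)}e|\le2\varepsilon$. For $j\ge2$, Harris' inequality \cite{Harris} states that
$$\sup_{|e|=1}|P_j(e)|\le j^{j/(j-1)}\sup_{|e|=1}|\ip{P_j(e)}e|.$$
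Hence $|P_j(z)|\le4j\varepsilon|z|^j$ for all $j\ge1$, and we sum over $j$.
\end{proof}

Let $(\Omega_t)$ be an increasing family of domains covered by $\B$. Choose any covering $F_0:\B\to\Omega_0$ with $F_0(0)=x_0$, and identify $T_{x_0}N$ with $\C^n$ through $dF_0(0)$. Then $\kappa_t(x_0;v)^2=4\ip{g_tv}v$, where the positive matrices $g_t$ are non-increasing, $g_0=I$, and $\det g_t=e^{-2V(t)}$.

If $F:\B\to\Omega_t$ is a covering with $F(0)=x_0$, then $g_t^{1/2}dF(0)$ is unitary. So there is such a covering $F_t$ with $dF_t(0)=g_t^{-1/2}$. Lifting gives locally biholomorphic self-maps $\psi_{s,t}$ of $\B$ with
\begin{equation}\label{standard}
F_s=F_t\circ\psi_{s,t},\qquad\psi_{s,t}(0)=0,\qquad d\psi_{s,t}(0)=g_t^{1/2}g_s^{-1/2}.
\end{equation}
They satisfy EF1 and EF2 by uniqueness of lifts.

Let $s\le t\le T$, and let $\mu_j\in(0,1]$ be the eigenvalues of $g_s^{-1/2}g_tg_s^{-1/2}$. Then
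$$\|g_s-g_t\|\le\max_j(1-\mu_j)\le-\sum_j\log\mu_j=2\big(V(t)-V(s)\big).$$
All these matrices $g_t$ lie in the compact convex set $\{e^{-2V(T)}I\le g\le I\}$, on which the square root is Lipschitz. Lemma~\ref{near} therefore yields
\begin{equation}\label{est}
|\psi_{s,t}(z)-z|\le C(\rho,T)\big(V(t)-V(s)\big),\quad |z|\le\rho<1,\ s\le t\le T.
\end{equation}

\begin{proposition}\label{cont}
An increasing family of domains covered by $\B$ is an inclusion chain if and only if $V$ is continuous.
\end{proposition}
\begin{proof}
Assume IC2 and IC3. Let $t>0$ and $\rho<1$. For $s<t$ close to $t$, the compact set $F_t(\rho\overline\B)$ lies in $\Omega_s$. The map $z\mapsto F_t(\rho z)$ does not increase the Kobayashi metric, so $\rho^2g_s\le g_t\le g_s$. This gives left continuity.

Now let $t_j\downarrow t$ and $g:=\lim g_{t_j}\le g_t$. Along a subsequence of the indices $j$, the maps $\psi_{t_j,t_i}$ converge for every $i$ to self-maps $\chi_i$ of $\B$ fixing $0$. Thus $F_{t_j}$ converges to a map $F$, equal to $F_{t_i}\circ\chi_i$ for every $i$, with $dF(0)=g^{-1/2}$. Hurwitz's theorem for the Jacobians shows that $\chi_1$, and hence $F$, is locally biholomorphic. So $F(\B)$ is a connected open subset of $\bigcap_i\Omega_{t_i}$ containing $x_0$. By IC3 it lies in $\Omega_t$, whence $g_t\le g$. This gives right continuity.

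Conversely, let $V$ be continuous. By \eqref{est}, $\psi_{s,t}\to\id$ as $s\uparrow t$. By Rouch\'e's theorem each point of $\B$ eventually belongs to $\psi_{s,t}(\B)$, which gives IC2. Likewise $\psi_{t,s}\to\id$ as $s\downarrow t$, so $\kappa_s\to\kappa_t$ over $\Omega_t$. If IC3 failed, some coordinate ball $U\subset\bigcap_{s>t}\Omega_s$ would meet $\partial\Omega_t$. Over $U\cap\Omega_t$ the metric $\kappa_t$ would then be dominated by the Kobayashi metric of $U$. This contradicts the completeness of $\kappa_t$.
\end{proof}

\begin{theorem}\label{radial}
Let $(\Omega_t)$ be an increasing family of domains covered by $\B$. A Loewner chain of order $d$ with $f_t(\B)=\Omega_t$ for all $t$ exists if and only if $V\in AC^d$. In that case the family $(\psi_{s,t})$ in \eqref{standard} is an evolution family of order $d$. In particular, the condition $V\in AC^d$ does not depend on $x_0$.
\end{theorem}
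\begin{proof}
Let $V\in AC^d$. Apply \eqref{est} to $\psi_{u,t}$ at the point $\psi_{s,u}(z)$, whose norm is at most $|z|$. This gives EF3, and $(F_t)$ is the required chain.

Conversely, let $(f_t)$ be such a chain with evolution family $(\varphi_{s,t})$. Take $z_0\in f_0^{-1}(x_0)$ and put $z_t:=\varphi_{0,t}(z_0)$. The invariant volume density of $\B$ is a multiple of $(1-|z|^2)^{-n-1}$, so
$$V(t)=\frac{n+1}2\log\frac{1-|z_t|^2}{1-|z_0|^2}-\log|\det d\varphi_{0,t}(z_0)|.$$
The determinant does not vanish, since $f_0=f_t\circ\varphi_{0,t}$. Now EF3 and the Cauchy estimates give $V\in AC^d$.
\end{proof}

\begin{remark}\label{gauge}
Let $(\varphi_{s,t})$ be an evolution family of order $d$, and let $K\subset\B$ be compact. Since $k(\varphi_{s,t}(z),\varphi_{0,t}(0))\le k(z,\varphi_{0,s}(0))$, the sets $\varphi_{s,t}(K)$, $s\le t\le T$, lie in one compact subset of $\B$. This has two consequences. First, for some non-negative $c\in L^d[0,T]$,
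\begin{equation}\label{disp}
k\big(z,\varphi_{s,t}(z)\big)\le\int_s^tc,\qquad z\in K,\ s\le t\le T.
\end{equation}
Second, if $t\mapsto m_t$ is an $AC^d$ path in the Lie group $\Aut(\B)$, then $(m_t^{-1}\circ\varphi_{s,t}\circ m_s)$ is again an evolution family of order $d$.
\end{remark}

\section{Mappings with a regular contact point}\label{s3}

Let $\varphi$ be a holomorphic map between unit balls, possibly of different dimensions. For a boundary point $\sigma$ put
$$\beta_\varphi(\sigma):=\lim_{r\to+\infty}\big(r-k(0,\varphi(\sigma_r))\big)\in(-\infty,+\infty].$$
The expression under the limit is non-decreasing in $r$. We call $\sigma$ a \emph{regular contact point} if $\beta_\varphi(\sigma)$ is finite. The next lemma consists of Julia's lemma and the chain rule for dilations. Both are well known, see \cite[\S8.5]{Rudin} and \cite{AF}. We include the proof in the form needed here.

\begin{lemma}\label{julia}
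{\rm(i)} The point $\sigma$ is a regular contact point of $\varphi$ if and only if $b_\omega\circ\varphi-b_\sigma$ is bounded above for some boundary point $\omega$. In that case $\varphi(\sigma_r)\to\omega=:\varphi(\sigma)$ and
\begin{equation}\label{sup}
\beta_\varphi(\sigma)=\sup\,(b_\omega\circ\varphi-b_\sigma)
=\lim_{r\to+\infty}\big(b_\omega(\varphi(\sigma_r))+r\big).
\end{equation}

{\rm(ii)} Let $\sigma$ be a regular contact point of $\chi=\psi\circ\varphi$. Then $\sigma$ and $\omega:=\varphi(\sigma)$ are regular contact points of $\varphi$ and $\psi$ respectively. Moreover, $\psi(\omega)=\chi(\sigma)$ and $\beta_\chi(\sigma)=\beta_\psi(\omega)+\beta_\varphi(\sigma)$.
\end{lemma}
\begin{proof}
Suppose that $w_j\to\sigma$, that $\varphi(w_j)$ tends to a boundary point $\omega$, and that $k(0,w_j)-k(0,\varphi(w_j))\to C$. Then \eqref{bus} and the inequality $k(\varphi(z),\varphi(w_j))\le k(z,w_j)$ give
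\begin{equation}\label{J}
b_\omega\circ\varphi\le b_\sigma+C.
\end{equation}
If $\beta_\varphi(\sigma)$ is finite, this applies to a suitable sequence $\sigma_{r_j}$, with $C=\beta_\varphi(\sigma)$. Conversely, \eqref{J} implies
$$r-k(0,\varphi(\sigma_r))\le r+b_\omega(\varphi(\sigma_r))\le C.$$
Hence $\beta_\varphi(\sigma)\le C$ and $\varphi(\sigma_r)\to\omega$. Taking $C=\beta_\varphi(\sigma)$ completes (i).

In (ii), $k(0,\chi(z))\le k(0,\psi(0))+k(0,\varphi(z))$, so $\beta_\varphi(\sigma)$ is finite. Apply the first observation to $\psi$ and the points $\varphi(\sigma_r)$. We get
$$b_{\chi(\sigma)}\circ\psi-b_\omega\le\beta_\chi(\sigma)-\beta_\varphi(\sigma).$$
By \eqref{sup}, the left-hand side tends to the right-hand side along the same points. It remains to use (i).
\end{proof}

Condition \eqref{adm} controls lengths, whereas $\beta$ is defined by distances. The following proposition connects the two. For self-maps of the disk it is due to Gumenyuk, Kourou, Moucha and Roth \cite[Theorem~2]{GKMR} and to Ivrii and Urba\'nski \cite[Theorem~B.1]{IU}. The idea of controlling the bending of the image curve by its loss of speed is that of \cite{IU}. We apply the Schwarz--Pick lemma to a difference quotient, as in \cite{BM}.

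\begin{proposition}\label{length}
Let $\psi:\D\to\B$ be holomorphic. Put $c(r):=\psi(\tanh(r/2))$ and $v(r):=\kappa(c(r);c'(r))$. Then $\int_0^{+\infty}(1-v)\,dr<+\infty$ if and only if $r-k(c(0),c(r))$ is bounded.
\end{proposition}
\begin{proof}
One implication follows from $k(c(0),c(r))\le\int_0^rv$. We prove the other in two steps.

\Step1{For each $\omega\in\partial\B$, the function $u:=(b_\omega\circ c)'$ satisfies $|u|\le1$ and}
\begin{equation}\label{riccati}
u'\ge\tfrac14(1-u^2)-3(1-v).
\end{equation}

We may compose $\psi$ with a hyperbolic translation of $\D$ along $(-1,1)$ and, by \eqref{cocycle}, with an automorphism of $\B$. So it suffices to treat $r=0$ with $\psi(0)=0$. Write $\psi(\zeta)=a\zeta+a_2\zeta^2+\cdots$, $e:=-\omega$ and $\delta:=1-|a|^2$. Then
\begin{gather*}
c(r)=\tfrac12ar+\tfrac14a_2r^2+O(r^3),\\
b_\omega(z)=2\Re\ip ze-\Re\big(\ip ze^2\big)+|z|^2+O(|z|^3).
\end{gather*}
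At $r=0$ we obtain $v=|a|$, $u=\Re\ip ae$, and
$$u'=\Re\ip{a_2}e+\tfrac12\big(|a|^2-\Re(\ip ae^2)\big)
\ge\tfrac12(1-u^2-\delta)-|\ip{a_2}e|.$$
The map $\psi(\zeta)/\zeta$ takes $\D$ into $\overline\B$. If $\delta=0$, it is constant and $a_2=0$. Otherwise the Schwarz--Pick lemma gives
$$\frac{|a_2|^2}\delta+\frac{|\ip{a_2}a|^2}{\delta^2}\le1.$$
Since $|e-ua|^2+u^2\delta=1-u^2$, the Cauchy--Schwarz inequality yields
$$|\ip{a_2}e|\le|a_2|\,|e-ua|+|u|\,|\ip{a_2}a|
\le\sqrt{\delta(1-u^2)}\le\delta+\tfrac14(1-u^2).$$
Together with $\delta\le2(1-v)$, this proves \eqref{riccati}.

\Step2{If the integral converges, then $r-k(c(0),c(r))$ is bounded.}
Take $r_0$ with $v(r_0)\ge1/2$ and $\int_{r_0}^{+\infty}(1-v)\le1/6$. Choose $\omega$ so that $u(r_0)=v(r_0)$; in the normalization of Step~1 this means $e=a/|a|$. By \eqref{riccati}, $u\ge0$ on $[r_0,+\infty)$. On that interval we therefore have
$$1-u\le1-u^2\le4u'+12(1-v).$$
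Integration gives $k(c(r_0),c(r))\ge\int_{r_0}^ru\ge r-r_0-4$.
\end{proof}

\begin{corollary}\label{ray}
Let $f:\B\to\Omega_0$ and $g:\B\to\Omega_t$ be coverings with $f=g\circ\varphi$, where $\varphi$ is holomorphic. Let $\gamma$ be the image under $f$ of the geodesic ray from $z\in\B$ to $\sigma\in\partial\B$. The integral in \eqref{adm} is finite if and only if $\sigma$ is a regular contact point of $\varphi$. In that case
\begin{equation}\label{Lambda}
\Lambda_\gamma(t)=\beta_\varphi(\sigma)+b_\sigma(z)-b_{\varphi(\sigma)}(\varphi(z)).
\end{equation}
\end{corollary}
\begin{proof}
For $z=0$, apply Proposition~\ref{length} to $\zeta\mapsto\varphi(\zeta\sigma)$ and use \eqref{bus}. In general, take $m\in\Aut(\B)$ with $m(0)=z$ and $m(\sigma)=\sigma$, and apply the first case to $\varphi\circ m$. The assertion then follows from Lemma~\ref{julia}(i) and the identity $b_\sigma\circ m=b_\sigma+b_\sigma(z)$.
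\end{proof}

\begin{remark}\label{planar}
For $n=1$, $e^{\beta_\varphi(\sigma)}$ is the modulus of the angular derivative at a regular contact point. So for simply connected plane domains, a ray is admissible exactly when $\Omega_0$ is conformally embedded in each $\Omega_t$ at the prime end of that ray.
\end{remark}

We now let the map evolve. The next lemma says that a motion of the boundary point is magnified by any prescribed factor on a sufficiently large compact set.

\begin{lemma}\label{magnify}
For $M\ge1$ let $K_M:=\{z:1-|z|^2\ge(1+M+M^2)^{-2}\}$. Then
$$\max_{K_M}\,(b_\omega-b_\sigma)\ge2\log\big(1+M|\omega-\sigma|\big)
\quad\text{for all }\sigma,\omega\in\partial\B.$$
\end{lemma}
\begin{proof}
Assume $\omega\ne\sigma$ and set
$$v:=\frac{\sigma-\omega}{|\sigma-\omega|},\quad\xi:=M^2\sigma+Mv,\quad
a:=\ip\xi\sigma,\quad z:=\frac\xi{1+a}.$$
Since $\Re\ip v\sigma\ge0$, we have $\Re a\ge M^2$. Also $|a|\le M^2+M$ and $|\xi|^2-|a|^2\le M^2$. Thus
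$$|1+a|^2(1-|z|^2)=1+2\Re a-(|\xi|^2-|a|^2)\ge1,$$
and $z\in K_M$. Finally,
$$\frac{1-\ip z\omega}{1-\ip z\sigma}=1+|\sigma-\omega|\big(M+M^2\ip\sigma v\big)$$
has real part at least $1+M|\sigma-\omega|$.
\end{proof}

\begin{theorem}\label{AC}
Let $(\psi_{s,t})$ be an evolution family of order $d$ in $\B$, and let $\sigma$ be a regular contact point of every $\psi_{0,t}$. Then
$$\omega(t):=\psi_{0,t}(\sigma)\quad\text{and}\quad\beta(t):=\beta_{\psi_{0,t}}(\sigma)$$
belong to $AC^1$. If all $\psi_{s,t}$ fix the origin, then $\beta$ is non-decreasing, and $\beta\in AC^d$ implies $\omega\in AC^d$.
\end{theorem}
\begin{proof}
Choose an $AC^d$ path $m_t\in\Aut(\B)$ with $m_0=\id$ and $m_t(0)=\psi_{0,t}(0)$. The evolution family $(m_t^{-1}\circ\psi_{s,t}\circ m_s)$ fixes the origin. By \eqref{cocycle}, its data $\tilde\omega,\tilde\beta$ satisfy $\omega(t)=m_t(\tilde\omega(t))$ and $\beta(t)=\tilde\beta(t)+b_{\omega(t)}(m_t(0))$. So we may assume $\psi_{s,t}(0)=0$.

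Lemma~\ref{julia}, applied to $\psi_{0,t}=\psi_{s,t}\circ\psi_{0,s}$, gives
\begin{equation}\label{incr}
\sup\big(b_{\omega(t)}\circ\psi_{s,t}-b_{\omega(s)}\big)=\beta(t)-\beta(s).
\end{equation}
Evaluation at $0$ shows that $\beta$ is non-decreasing. Note that $\beta(0)=0$, and fix $T>0$.

\Step1{The path $\omega$ is absolutely continuous on $[0,T]$.}
Let $c_M$ be the function in \eqref{disp} for the set $K_M$. For $z\in K_M$ and $s\le t\le T$, the Lipschitz property of $b_{\omega(t)}$ and \eqref{incr} give
$$b_{\omega(t)}(z)-b_{\omega(s)}(z)\le X:=\beta(t)-\beta(s)+\int_s^tc_M.$$
Hence, by Lemma~\ref{magnify},
\begin{equation}\label{motion}
M|\omega(t)-\omega(s)|\le e^{X/2}-1\le Xe^X.
\end{equation}
Put $B:=\beta(T)+1$. Given $\varepsilon>0$, choose $M\ge1$ with $Be^B/M<\varepsilon$. Let $[s_j,t_j]\subset[0,T]$ be non-overlapping intervals. If their total length is small enough, then $\sum_j\int_{s_j}^{t_j}c_M\le1$. The corresponding numbers $X_j\ge0$ then have sum at most $B$, so
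$$\sum_j|\omega(t_j)-\omega(s_j)|\le Be^B/M<\varepsilon.$$

\Step2{The function $\beta$ is absolutely continuous on $[0,T]$.}
For $r\ge0$ put $G_r(t):=b_{\omega(t)}(\psi_{0,t}(\sigma_r))+r$. By Step~1 and EF3, $G_r$ is absolutely continuous. By \eqref{incr}, evaluated at $\psi_{0,s}(\sigma_r)$, the function $\beta-G_r$ is non-decreasing. It vanishes at $0$, so its total variation on $[0,T]$ is $\beta(T)-G_r(T)$. This tends to $0$ as $r\to+\infty$, by \eqref{sup}. Thus $\beta$ is a limit in variation of absolutely continuous functions, and so is absolutely continuous.

\smallskip
The last assertion follows from \eqref{motion} with $M=1$, because $X$ is then bounded for $s\le t\le T$.
\end{proof}

\section{Admissible rays and chordal evolution families}\label{s4}

\subsection{Chains with prescribed dilation}
As in \cite[Theorem~4.8]{CDG}, the dilation at the Denjoy--Wolff point may be prescribed. The main results will follow from the next statement together with Theorem~\ref{AC}.

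\begin{theorem}\label{main}
Let $(\Omega_t)$ be an inclusion chain and $d\in[1,+\infty]$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $\tau\in\partial\B$ and every non-decreasing $\lambda\in AC^d$, there is a Loewner chain of order $d$ with $f_t(\B)=\Omega_t$ for all $t$, whose evolution family satisfies
$$\varphi_{s,t}(\tau)=\tau,\qquad\beta_{\varphi_{s,t}}(\tau)=\lambda(s)-\lambda(t).$$
\item[(b)] Some Loewner chain of chordal type and order $d$ satisfies $f_t(\B)=\Omega_t$ for all $t$.
\item[(c)] $V\in AC^d$, and $\Lambda_\gamma\in AC^d$ for some admissible ray $\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{sup}, (a) implies (b).

Assume (b), and let $\tau$ be the common Denjoy--Wolff point. Then $V\in AC^d$ by Theorem~\ref{radial}. By Lemma~\ref{julia}, $\beta(t):=\beta_{\varphi_{0,t}}(\tau)$ is finite and
$$0\ge\beta(t)-\beta(s)=\sup\,(b_\tau\circ\varphi_{s,t}-b_\tau)\ge-k(0,\varphi_{s,t}(0)).$$
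So $\beta\in AC^d$ by \eqref{disp}. Corollary~\ref{ray} shows that $\gamma(r):=f_0(\tau_r)$ is admissible and that $\Lambda_\gamma(t)=\beta(t)-b_\tau(\varphi_{0,t}(0))$. This proves (c).

Assume (c), and fix $\tau$ and $\lambda$. By Theorem~\ref{radial} we may take $x_0=\gamma(0)$. Choose $F_0$ in Section~\ref{s2} so that $\gamma(r)=F_0(\tau_r)$. The family $(\psi_{s,t})$ of \eqref{standard} has order $d$. By Corollary~\ref{ray}, $\tau$ is a regular contact point of each $\psi_{0,t}$, and
\begin{equation}\label{same}
\beta(t):=\beta_{\psi_{0,t}}(\tau)=\Lambda_\gamma(t).
\end{equation}
Theorem~\ref{AC} shows that $\omega(t):=\psi_{0,t}(\tau)$ belongs to $AC^d$.

The map $U\mapsto U\tau$ is a smooth fibre bundle projection from the unitary group onto $\partial\B$. Hence there is an $AC^d$ path of unitary maps $U_t$ with $U_t\tau=\omega(t)$. Let $(D_a)_{a\in\R}$ be the group of hyperbolic translations of $\B$ along the diameter through $\tau$, parametrized so that $b_\tau\circ D_a=b_\tau+a$. Define
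$$m_t:=U_t\circ D_{\beta(t)+\lambda(t)},\qquad f_t:=F_t\circ m_t,\qquad
\varphi_{s,t}:=m_t^{-1}\circ\psi_{s,t}\circ m_s.$$
By Remark~\ref{gauge}, $(f_t)$ is a Loewner chain of order $d$ with evolution family $(\varphi_{s,t})$. Clearly $f_t(\B)=\Omega_t$. Since $b_{\omega(t)}\circ m_t=b_\tau+\beta(t)+\lambda(t)$,
\begin{multline*}
b_\tau\circ\varphi_{s,t}-b_\tau
=\big(b_{\omega(t)}\circ\psi_{s,t}-b_{\omega(s)}\big)\circ m_s\\
-\big(\beta(t)-\beta(s)\big)+\lambda(s)-\lambda(t).
\end{multline*}
By \eqref{incr}, the supremum of this function is $\lambda(s)-\lambda(t)$. Lemma~\ref{julia}(i) now gives (a).
\end{proof}

\subsection{Proofs of the main results}

\begin{lemma}\label{auto}
Let $\gamma$ be an admissible ray of an inclusion chain. Then $\Lambda_\gamma$ is continuous and non-decreasing. If $V\in AC^1$, then $\Lambda_\gamma\in AC^1$.
\end{lemma}
\begin{proof}
If $V\in AC^1$, choose $F_0$ and $(\psi_{s,t})$ as for \eqref{same}. All the assertions then follow from Theorems~\ref{radial} and~\ref{AC}.

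In general, $V$ is continuous by Proposition~\ref{cont}. So $t\mapsto t+V(t)$ is a homeomorphism of $[0,+\infty)$, and its inverse $\theta$ makes $V\circ\theta$ Lipschitz. The first case, applied to $(\Omega_{\theta(t)})$, shows that $\Lambda_\gamma\circ\theta$ is continuous and non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{time}]
Part (2) is the equivalence of (b) and (c) in Theorem~\ref{main}. Part (1) follows from the same equivalence and Lemma~\ref{auto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Assume (1), and let $\gamma$ be an admissible ray. By Proposition~\ref{cont} and Lemma~\ref{auto}, the function $t\mapsto t+V(t)+\Lambda_\gamma(t)$ is a homeomorphism of $[0,+\infty)$. Let $\theta$ be its inverse. All three summands are non-decreasing, so $V\circ\theta$ and $\Lambda_\gamma\circ\theta$ are $1$-Lipschitz. Theorem~\ref{main}, applied to $(\Omega_{\theta(t)})$ with $d=\infty$, gives (3).

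Obviously (3) implies (2). Assume (2), and let $\tau$ be the common Denjoy--Wolff point. Comparing the smallest members of the two families gives $f_0(\B)=\Omega_0$. Each $\Omega_t$ equals $f_u(\B)$ for some $u$, and $\tau$ is a regular contact point of $\varphi_{0,u}$. By Corollary~\ref{ray}, the ray $f_0(\tau_r)$ is admissible.
\end{proof}

\section{Geometric tests for chordal admissibility}\label{s5}

Admissibility can often be checked without knowing any geodesic. The following test extends the comparison with an inner and an outer domain used in \cite[Theorem~6.1]{CDG}.

\begin{proposition}\label{test}
Let $(\Omega_t)$ be an inclusion chain. Suppose there are holomorphic maps $u:\D\to\Omega_0$ and $v_t:\Omega_t\to\D$ such that, for each $t$,
$$1-|v_t(u(x))|=O(1-x)\quad\text{as }x\uparrow1.$$
Then $(\Omega_t)$ is chordally admissible.
\end{proposition}
\begin{proof}
In the notation of \eqref{standard}, write $u=F_0\circ\tilde u$. By hypothesis, $1$ is a regular contact point of $v_t\circ u=(v_t\circ F_t)\circ\psi_{0,t}\circ\tilde u$. Two applications of Lemma~\ref{julia}(ii) show that $\tilde u(1)$ is a regular contact point of $\psi_{0,t}$. This point does not depend on $t$, so Corollary~\ref{ray} applies.
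\end{proof}

\begin{corollary}
An inclusion chain is the range of a Loewner chain of chordal type in each of the following cases:
\begin{itemize}
\item[(i)] $N=\C^n$, all $\Omega_t$ lie in one open half-space, and $\Omega_0$ contains a Euclidean ball tangent to the boundary of that half-space;
\item[(ii)] $n=1$, and $\Omega_0$ contains a punctured neighbourhood of a point $p\in N\setminus\Omega_0$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (i) we may assume that the ball is $\B$ and the half-space is $\{\Re z_1<1\}$. Use Proposition~\ref{test} with $u(\zeta)=(\zeta,0,\dots,0)$ and $v_t(z)=z_1/(2-z_1)$.

In case (ii), the set $\{t:p\in\Omega_t\}$ is open by IC1 and IC2, and closed by IC3. It omits $0$, so it is empty. Thus $p$ is a cusp of every $\Omega_t$. Take a local coordinate $z$ centred at $p$ and put $y:=\log(1/|z|)$. By the standard form of a cusp, $\kappa_t=(1+O(1/y))\,|dz|/(|z|y)$, and $z$ can be chosen so that the error term vanishes near $p$ for $t=0$. A radius ending at $p$ is then a geodesic ray of $\Omega_0$ with $y=y_0e^r$. Along it the integrand in \eqref{adm} is $O(e^{-r})$.

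In both cases Theorem~\ref{range} applies.
\end{proof}

\section{An example}\label{s6}

We show that the two parts of Theorem~\ref{time} really differ. For the disk, examples comparing the regularity of the dilation with the order of the evolution family appear in \cite{BCDG}. Here we must also exclude every other choice of boundary point.

\begin{proposition}\label{example}
For each $n\ge1$ there is a chordally admissible inclusion chain of domains in $\C^n$ biholomorphic to $\B$, with $V\in AC^\infty$, such that no Loewner chain of chordal type and order $d>1$ satisfies $f_t(\B)=\Omega_t$ for all $t$.
\end{proposition}
\begin{proof}
Write $z=(z_1,z')$, let $\tau:=(1,0)$, and use the coordinates
$$y=\frac{1-z_1}{1+z_1},\qquad w=\frac{z'}{1+z_1}.$$
The ball becomes $\{\Re y>|w|^2\}$ and $\tau_r$ becomes $(e^{-r},0)$. Fix a positive $q\in L^1[1,2]$ that belongs to no $L^d[1,2]$ with $d>1$. Let $(\varphi_{s,t})$ be the flow of
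$$(\dot y,\dot w)=\begin{cases}
(-y^2,\,-yw),&0\le t\le1,\\[1mm]
\Big(\dfrac{q(t)y}{1+q(t)y},\,0\Big),&1<t\le2,\\[2mm]
(0,0),&t>2.
\end{cases}$$
The first field generates the self-maps $(y,w)\mapsto(y,w)/(1+ty)$. In the second, $|\dot y|\le1$ and $\Re\dot y\ge0$, and the Lipschitz constant in $y$ is at most $q(t)$. Hence $(\varphi_{s,t})$ is an evolution family of order $\infty$ consisting of univalent maps. The maps $\varphi_{\min(t,2),2}$ form a Loewner chain for it. Let $\Omega_t$ be their images. By Theorem~\ref{radial} and Proposition~\ref{cont}, $(\Omega_t)$ is an inclusion chain with $V\in AC^\infty$.

The point $\varphi_{0,1}(z)$ has coordinates $(Y,W)=((1-z_1)/2,z'/2)$, so
$$\Re Y-|W|^2=\tfrac14\big(|1-z_1|^2+1-|z|^2\big).$$
Thus $\varphi_{0,1}$ has no regular contact point other than $\tau$. For $1\le t\le2$ we have $\varphi_{0,t}(\tau_r)=(y_r(t),0)$, where $0<y_r(t)\le e^{-r}\exp\int_1^2q$ and
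$$r+\log y_r(t)=-\log(1+e^{-r})+\int_1^t\frac{q(s)\,ds}{1+q(s)y_r(s)}.$$
By dominated convergence, $\varphi_{0,t}(\tau)=\tau$ and $\beta_{\varphi_{0,t}}(\tau)=\int_1^tq$.

By Corollary~\ref{ray}, the admissible rays are exactly those that come from rays ending at $\tau$. For each of them, \eqref{Lambda} shows that $\Lambda_\gamma(t)-\int_1^tq$ is Lipschitz on $[1,2]$. Hence $\Lambda_\gamma\notin AC^d$ for $d>1$, and Theorem~\ref{time} finishes the proof.
\end{proof}

\section{Symmetric domains of higher rank}\label{s7}

Let $D$ be as in Theorem~\ref{rank}, so that its rank $p$ is at least $2$. We use the following standard facts, see \cite[\S\S3--6 and~10]{Loos} and \cite{KW}. The inner product is normalized so that minimal tripotents have length one.
\begin{itemize}
\item[S1.] $D$ is convex and circular, and $|z|\le\sqrt p$ on $\overline D$. Its automorphisms extend to homeomorphisms of $\overline D$ that preserve the Shilov boundary $\Sigma=\{z\in\overline D:|z|=\sqrt p\}$.
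\item[S2.] There are orthonormal vectors $e_1,\dots,e_p$ (a frame) such that $\sum\zeta_je_j\in D$ exactly when all $|\zeta_j|<1$. Moreover, $|\ip z{e_1}|<1$ on $D$. We put $\mathbf e:=e_1+\dots+e_p$.
\item[S3.] The Cayley transform $\mathcal C$ maps $D$ biholomorphically onto a Siegel domain $\{(x,w):\Re x-\Phi(w,w)\in\Gamma\}$. Here $\Gamma$ is an open self-dual convex cone whose closure contains each $e_j$ and each $\Phi(w,w)$, and
$$\mathcal C\Big(\sum\zeta_je_j\Big)=\Big(\sum\frac{1+\zeta_j}{1-\zeta_j}\,e_j,\,0\Big).$$
\end{itemize}
The chain constructed below moves a contact point from outside $\Sigma$ into $\Sigma$. No choice of automorphisms can undo this.

\begin{proof}[Proof of Theorem~\ref{rank}]
For $t\ge0$ define
\begin{align*}
A_t(z)&:=e^{-t}z+(1-e^{-t})\ip z{e_1}e_1,\\
(\mathcal C\circ B_t\circ\mathcal C^{-1})(x,w)&:=\big(x+t\ip x{e_1}(\mathbf e-e_1),\,w\big),\\
E_t(z)&:=e^{-t}z+(1-e^{-t})\,p^{-1}\ip z{\mathbf e}\,\mathbf e.
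\end{align*}
These are semigroups of univalent self-maps of $D$. For $A_t$ and $E_t$ this follows from S1 and S2. For $B_t$, note that $\Re\ip x{e_1}\ge0$ by self-duality and that $\mathbf e-e_1\in\overline\Gamma$.

Let $(\psi_{s,t})$ follow $A$ on $[0,1]$, $B$ on $[1,2]$ and $E$ on $[2,3]$, and be stationary afterwards. Put $F_t:=\psi_{\min(t,3),3}$ and $\Omega_t:=F_t(D)$.

\Step1{$(\Omega_t)$ is a chordally admissible inclusion chain.}
The univalent maps $F_t$ depend continuously on $t$, and $D$ is complete hyperbolic. By the kernel theorem \cite[Theorem~3.5]{ABHK}, $\Omega_t$ is a component of the kernel of $(\Omega_{t_j})$ whenever $t_j\to t$. For monotone sequences this gives IC2 and IC3.

By S2, the map $\zeta\mapsto\zeta e_1$ has a holomorphic left inverse. Hence $\gamma(r):=F_0(\tanh(r/2)e_1)$ is a geodesic ray of $\Omega_0$. Consider the self-maps $h_t(\zeta):=\ip{\psi_{0,t}(\zeta e_1)}{e_1}$ of $\D$. By S3, $h_t=\id$ for $t\le2$, and
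$$\psi_{0,2}(\zeta e_1)=\zeta e_1+\eta\,(\mathbf e-e_1),\qquad
\eta=\frac{1+\zeta}{3-\zeta}=\zeta+\frac{(1-\zeta)^2}{3-\zeta}.$$
For $t\ge2$, $h_t(\zeta)$ is a convex combination of $\zeta$ and $\eta$. So for all $t$ we have $0\le h_t(0)\le1/3$, and $h_t(\zeta)\ge\zeta$ on $[0,1)$. The $\kappa_t$-length of $\gamma|_{[0,r]}$ is therefore at least
$$k\big(h_t(0),h_t(\tanh(r/2))\big)\ge r-\log2.$$
Thus the integral in \eqref{adm} does not exceed $\log2$.

\Step2{Let $(f_t)$ be as in the theorem. Then two of the maps $\varphi_{s,t}$ extend continuously to $\overline D$, and no non-empty subset of $\partial D$ is mapped into itself by both.}
For $j=0,1,2,3$ there are $t_j\ge0$ and $m_j\in\Aut(D)$ with $f_{t_j}=F_j\circ m_j$. The maps $A_1$ and $E_1$ strictly decrease volume, so they are not onto $D$. Hence $t_0<t_1$ and $t_2<t_3$. By S1, the maps
$$\varphi_{t_0,t_1}=m_1^{-1}\circ A_1\circ m_0,\qquad
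\varphi_{t_2,t_3}=m_3^{-1}\circ E_1\circ m_2$$
extend continuously to $\overline D$. Suppose that both send a set $X\subset\partial D$ into itself.

If $z\in\overline D\setminus\Sigma$, then $|\ip z{\mathbf e}|<p$, so $E_1(z)\in D$ by convexity. Invariance under the second map therefore forces $X\subset\Sigma$. On the other hand,
$$|A_1(z)|\le e^{-1}\sqrt p+1-e^{-1}<\sqrt p\quad\text{for }z\in\overline D.$$
So the image of the first map misses $\Sigma$, and $X$ is empty.

\smallskip
In particular, there is no common boundary fixed point. Finally, suppose that $h:D\to\R$ is continuous and unbounded below, and that $h\circ\varphi_{s,t}\le h$ for all $s\le t$. Then $\bigcap_{R>0}\overline{\{h\le-R\}}$ is a non-empty subset of $\partial D$ that both maps send into itself. This contradicts Step~2.
\end{proof}

\end{document}
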